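\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\rK}{\widetilde{K}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\title{Toeplitz algebras of arbitrary semigroup actions and the $K$-theory of convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we realise as a groupoid crossed product the Toeplitz algebra of any action, by endomorphisms, of a closed solid subsemigroup of a locally compact group. This removes the Ore, injectivity and surjectivity hypotheses from a theorem of Sundar. For a convex cone, we show that the $K$-theory of the Toeplitz algebra does not depend on the action. It vanishes for proper cones whose dual has a closed set of faces, and so for all proper cones of dimension at most three. Vanishing fails in every higher dimension. In fact, any two countable abelian groups are the $K$-groups of the Wiener-Hopf algebra of a cone in $\R^{11}$.
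\end{abstract}

\noindent{\bf AMS Classification No.:} Primary 46L80; Secondary 22A22, 46L55, 47B35, 52A20.

\tableofcontents

\section{Introduction}

Groupoids entered the theory of Wiener-Hopf operators with the work of Muhly and Renault \cite{MR}. Their description of the Wiener-Hopf algebra $\clw(P)$ of a semigroup $P$ was extended by Nica \cite{Nica}, by Hilgert and Neeb \cite{HN} and by Renault and Sundar \cite{RS}. If $P$ acts on a $C^*$-algebra $A$ by endomorphisms, there are two versions of $\clw(P)$ with coefficients: the Toeplitz algebra $\T(A,P,\alpha)$ and its subalgebra $A\rtimes_{red}P$. Khoshkam and Skandalis \cite{KS} treated $P=\mathbb N$ and $P=[0,\infty)$.

The main theorem of Sundar's paper \cite{S1} (Theorems 5.8 and 6.12 there) expresses $\T(A,P,\alpha)$ as a crossed product by the Wiener-Hopf groupoid. It requires that $P\subset G$ be right Ore, i.e.\ $PP^{-1}=G$. It also requires either that $\alpha$ be surjective, or that $\alpha$ be unital and injective and $P$ be left Ore as well. The two cases use different bundles. Both a uniform construction and the non-Ore case are left open in \cite{S1}. For discrete groups these were settled in \cite{S2}, where the topological case is again deferred.

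The application in \cite{S1} is that the $K$-groups vanish, for the two kinds of actions above, when $P$ is the positive cone of a special Euclidean Jordan algebra. Without coefficients, vanishing is known for polyhedral cones by Alldridge \cite{All} and for all symmetric cones by Sundar \cite{S3}. Call a closed convex cone in $\R^n$, $n\geq1$, \emph{proper} if it has interior points and contains no line. To our knowledge, no proper cone with $K_*(\clw(P))\neq0$ has been known.

Our results are the following. Groups are second countable and coefficient algebras are separable.
\begin{enumerate}
\item[(1)] Let $P$ be any closed subsemigroup of a locally compact group which contains the identity and has dense interior. For \emph{every} strongly continuous action $\alpha$ of $P$, the algebra $\T(A,P,\alpha)$ is a reduced crossed product by the Wiener-Hopf groupoid, and it is Morita equivalent to a reduced crossed product by the group (Theorem \ref{main}).
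\item[(2)] If $P\subset\R^n$ is a closed convex cone with interior points, then for every action
\[
K_*(A\rtimes_{red}P)\cong K_*(\T(A,P,\alpha))\cong K_*(A\otimes\clw(P))
\]
(Theorem \ref{independence}).
\item[(3)] These groups vanish if $P$ is proper and the faces of its dual cone form a closed set (Theorem \ref{vanishing}). This covers polyhedral, symmetric and smooth cones, and every proper cone of dimension at most $3$.
\item[(4)] For every $n\geq4$ there is a proper cone in $\R^n$ with $K_1(\clw(P))=\mathbb Z$. For $n\geq11$, every pair of countable abelian groups occurs as $(K_0(\clw(P)),K_1(\clw(P)))$ (Theorem \ref{realisation}).
\end{enumerate}

We indicate where the ingredients come from. The bundle in (1) is a smoothed version of the construction of \cite{KS}, as adapted to discrete semigroups in \cite{S2}. The proof of (2) uses the familiar dilation of endomorphisms to automorphisms (see \cite{Laca}). For discrete semigroups, results on the dependence of $K$-theory on the action were obtained by Baum-Connes methods in \cite{CEL} and \cite{HS}. For (3) and (4) we pass to the horofunction compactification of a norm, and (3) relies on a theorem of Walsh \cite{Walsh}. The relevance of compactness of the set of faces to Wiener-Hopf operators was established by Alldridge and Johansen \cite{AJ}. Nica \cite{Nica} had found a four dimensional cone whose compactification has points that do not come from faces of the dual cone, and Walsh found the same phenomenon for three dimensional norms. The point of (4) is that such extra points can be made to carry prescribed topology.

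The paper is arranged as follows. Section 2 collects the facts we need on the Wiener-Hopf groupoid. In Section 3 we define the Toeplitz algebra and construct the bundle. Statements (1), (2), (3) and (4) are proved in Sections 4, 5, 6 and 7 respectively.

\section{The Wiener-Hopf groupoid of a solid semigroup}

Throughout, $G$ is a second countable locally compact Hausdorff group with identity $e$, left Haar measure $ds$ and modular function $\Delta$. We fix a closed subsemigroup $P\ni e$ which is \emph{solid}, i.e.\ $\Int(P)$ is dense in $P$. The results of this section are essentially in \cite{HN} and \cite{RS}. We give the proofs to make it clear that no Ore condition is needed.

The closed subsets of $G$ form a compact metrisable space in the Fell topology, and $G$ acts continuously on it by right translation. A sequence $X_n$ converges to $X$ if and only if every open set meeting $X$ eventually meets $X_n$, and every compact set missing $X$ eventually misses $X_n$. Put
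\[
\Omega:=\overline{\{P^{-1}a:a\in P\}},\qquad
\Om:=\overline{\{P^{-1}h:h\in G\}}\setminus\{\emptyset\}.
\]
Then $\Omega$ is compact, while $\Om$ is locally compact and $G$-invariant.

\begin{lmma}\label{omega}
Let $X\in\Om$.
\begin{enumerate}
\item[(1)] We have $P^{-1}X=X$. The interior of $X$ is dense in $X$, and $\partial X$ is a null set.
\item[(2)] If $X_n\to X$ in $\Om$, then $1_{X_n}\to1_X$ almost everywhere.
\item[(3)] If $e\in X$ and $P^{-1}h_n\to X$, then $h_n=a_nu_n$ with $a_n\in P$ and $u_n\to e$. Moreover $\Omega=\{X\in\Om:e\in X\}$.
\end{enumerate}
\end{lmma}
\textit{Proof.} The inclusion $P^{-1}X\subset X$ passes to limits. Since $e$ is a limit of points of $\Int(P)$, the open set $\Int(P)^{-1}X$ is dense in $X$. Let $F\subset\partial X$ be compact. For $q\in\Int(P)$ we have $q^{-1}F\subset\Int(X)$, so $q^{-1}F\cap F=\emptyset$. The measure of this intersection tends to that of $F$ as $q\to e$. This gives (1).

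If $g\notin X$, then $g\notin X_n$ eventually. If $g\in\Int(X)$, then the open set $\Int(P)g$ meets $X$. So it eventually meets $X_n$, and then $g\in P^{-1}X_n=X_n$. This gives (2).

For (3), choose $u_n\in P^{-1}h_n$ with $u_n\to e$, and put $a_n=h_nu_n^{-1}\in P$. Then $P^{-1}a_n\to X$, so $X\in\Omega$. Conversely, every member of $\Omega$ contains $e$. \hfill$\Box$

\medskip
The \emph{Wiener-Hopf groupoid} is the reduction of $\Om\rtimes G$ to $\Omega$. By the lemma it equals
\[
\clg=\{(X,s)\in\Omega\times G:s^{-1}\in X\},\qquad (X,s)(Xs,t)=(X,st).
\]
The measures $1_X(s^{-1})\,ds$, $X\in\Omega$, are left invariant. They have full support by (1) and vary continuously by (2). Hence they form a Haar system.

For $f\in C_c(G)$, define
\[
\chi_f(X):=\int f(s)1_X(s^{-1})\,ds\qquad(X\in\Om).
\]
This function is continuous by (2). It vanishes outside the compact set of those $X$ which meet $(\supp f)^{-1}$. By (1), the functions $\chi_f$ separate points and have no common zero. Therefore they generate $C_0(\Om)$.

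We regard $\phi\in C_0(\Om)$ as the function $h\mapsto\phi(P^{-1}h)$ on $G$. With this convention, $\chi_f(h)=\int f(s)1_P(hs)\,ds$.

\section{The Toeplitz algebra and its bundle}

Let $A$ be a separable $C^*$-algebra. An \emph{action} of $P$ on $A$ is a family $(\alpha_a)_{a\in P}$ of $*$-endomorphisms such that $\alpha_e=id$, $\alpha_{ab}=\alpha_a\alpha_b$, and $a\mapsto\alpha_a(x)$ is continuous for each $x\in A$. Nothing else is assumed.

Represent $A$ faithfully and non-degenerately on a separable Hilbert space $\clh$. Bounded Borel functions $G\to A+\mathbb C1$ act on $L^2(G,\clh)$ by multiplication. Let $p=1_P$. For $x\in A$, let $\pi(x)$ be the function which equals $\alpha_a(x)$ at $a\in P$ and vanishes off $P$. For $f\in C_c(G)$, put
\[
(\rho(f)\xi)(h):=\int f(s)\xi(hs)\,ds,\qquad w(f):=p\rho(f)p.
\]
Then $\|\rho(f)\|\leq\int|f|\Delta^{-1/2}$ and $\rho(f)\rho(g)=\rho(f*g)$. Also $\rho(f)^*=\rho(f^\sharp)$, where $f^\sharp(s)=\overline{f(s^{-1})}$.

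\begin{dfn}\rm
The \emph{Toeplitz algebra} $\T=\T(A,P,\alpha)$ is the $C^*$-algebra generated by the operators $\pi(x)w(f)$, with $x\in A$ and $f\in C_c(G)$. The \emph{reduced crossed product} $A\rtimes_{red}P$ is generated by those with $\supp f\subset\Int(P)^{-1}$. For the trivial action on $\mathbb C$ we write $\clw(P)$ for $\T$.
\end{dfn}
These are the algebras of \cite[Section 4]{S1}. Indeed, the Wiener-Hopf operator with symbol $x\otimes f$ defined there is $\pi(x)w(\widehat f)$, where $\widehat f(s)=f(s^{-1})\Delta(s)^{-1/2}$.

Square brackets around a set of operators will denote its closed linear span. The next lemma distils an argument from \cite[Proposition 3.5]{MR} and \cite[Proposition 5.7]{S1}.

\begin{lmma}\label{span}
Let $m:G\to A+\mathbb C1$ be bounded and Borel, and put $m_f(h)=\int f(t)m(ht)\,dt$. Then
\[
[\rho(f)m\rho(g):f,g\in C_c(G)]=[m_f\rho(g):f,g\in C_c(G)].
\]
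\end{lmma}
\textit{Proof.} For $\Phi\in C_c(G\times G)$, let
\[
(T_\Phi\xi)(h)=\iint\Phi(t,s)m(ht)\xi(hs)\,dt\,ds .
\]
Then $\|T_\Phi\|\leq\|m\|_\infty\iint|\Phi(t,s)|\Delta(s)^{-1/2}\,dt\,ds$. The function $f(t)g(s)$ gives $m_f\rho(g)$, and the function $f(t)g(t^{-1}s)$ gives $\rho(f)m\rho(g)$. Functions of the first kind span a dense subspace of $C_c(G\times G)$ in the inductive limit topology. So do those of the second kind, because $(t,s)\mapsto(t,t^{-1}s)$ is a homeomorphism. Thus both sides equal $[T_\Phi:\Phi\in C_c(G\times G)]$. \hfill$\Box$

\medskip
We now construct the bundle. For $x\in A$ and $f\in C_c(G)$, define
\[
j_f(x)(h):=\int_{h^{-1}P}f(s)\alpha_{hs}(x)\,ds\qquad(h\in G).
\]
This is the function $m_f$ for $m=\pi(x)$. Let $D$ be the closed linear span, in the supremum norm, of the products
\begin{equation}\label{products}
\phi\,j_{f_1}(x_1)\cdots j_{f_r}(x_r),\qquad r\geq1,\quad\phi\in C_0(\Om).
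\end{equation}
It is a $C^*$-algebra of $A$-valued functions on $G$, and it is a $C_0(\Om)$-algebra. It contains $j_f(x)$, since $j_f(x)(h)=0$ unless $P^{-1}h$ meets $(\supp f)^{-1}$.

Let $(\beta_gd)(h)=d(hg)$. We have $\beta_gj_f(x)=j_{f(g^{-1}\cdot)}(x)$ and $\|j_f(x)\|\leq\|f\|_1\|x\|$. So $\beta$ is a strongly continuous action of $G$ on $D$, compatible with the action on $\Om$.

Let $d_X$ be the image of $d\in D$ in the fibre $D_X=D/[C_0(\Om\setminus\{X\})D]$. The fibres over $\Omega$ form an upper semi-continuous bundle $\cla$ for which the sections $X\mapsto d_X$ are continuous \cite[Appendix C]{Wil}. The groupoid $\clg$ acts on $\cla$ by
\[
\beta_{(X,s)}(d_{Xs}):=(\beta_sd)_X .
\]
To see that this action is continuous, let $(X_n,s_n)\to(X,s)$ and let $y_n\in D_{X_ns_n}$ converge to $d_{Xs}$. Then
\[
\|\beta_{(X_n,s_n)}(y_n)-(\beta_sd)_{X_n}\|\leq\|y_n-d_{X_ns_n}\|+\|\beta_{s_n}d-\beta_sd\|\to0 .
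\]
Thus $(\cla,\clg,\beta)$ is a groupoid dynamical system.

\begin{lmma}\label{separate}
If $d\in D$ vanishes on $P$, then $d_X=0$ for every $X\in\Omega$.
\end{lmma}
\textit{Proof.} Let $P^{-1}h_n\to X$, and write $h_n=a_nu_n$ as in Lemma \ref{omega}. Then $\|d(h_n)\|\leq\|\beta_{u_n}d-d\|\to0$. So, given $\epsilon>0$, there is a neighbourhood $U$ of $X$ in $\Om$ such that $\|d(h)\|\leq\epsilon$ whenever $P^{-1}h\in U$. Take $\phi\in C_c(\Om)$ supported in $U$ with $0\leq\phi\leq1$ and $\phi(X)=1$. Then $\|d_X\|\leq\|\phi d\|\leq\epsilon$. \hfill$\Box$

\section{The groupoid picture and Morita equivalence}

Let $R=\rho(C_c(G))$. The regular representation of $(D,G,\beta)$ induced from evaluation at $e$ is given on $L^2(G,\clh)$ by multiplication and right translation. The translates of this evaluation separate the elements of $D$. Hence
\[
C:=[DR]=[RD]\cong D\rtimes_{red}G .
\]
Put $\B:=[pCp]=[d\,w(f):d\in D,\ f\in C_c(G)]$. The projection $p$ need not be a multiplier of $C$, but it behaves like a full one.

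\begin{lmma}\label{corner}
We have $[CpC]=C$. The space $\B$ is a $C^*$-algebra, and it is Morita equivalent to $C$.
\end{lmma}
\textit{Proof.} Lemma \ref{span} with $m=p$ gives $[RpR]=[\chi_fR:f\in C_c(G)]$. The $\chi_f$ have no common zero in $\Om$, so $[D\chi_f:f\in C_c(G)]=D$. Therefore $[CpC]=[DRpRD]=[DRD]=C$. It follows that $\B$ is closed under products and that $[pC]$ is a $\B$-$C$ imprimitivity bimodule. \hfill$\Box$

\medskip
Choose $\eta_n\geq0$ in $C_c(\Int P)$, with supports shrinking to $e$ and with $\int\eta_n\Delta^{-1/2}=1$. Let $S_n=w(\eta_n)$, which is a contraction. As $\eta_n$ is supported in $P$, we have $S_n=p\rho(\eta_n)$. Also $\rho(\eta_n)z\to z$ for $z\in C$. Consequently
\begin{equation}\label{unit}
S_nT\to T\quad\text{and}\quad S_n^*T\to T\qquad(T\in\B).
\end{equation}
The second limit follows from the first, because
\[
\|(1-S_n^*)T\|^2\leq\|T^*(2-S_n-S_n^*)T\|\leq2\|T\|\,\|(1-S_n)T\| .
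\]

\begin{ppsn}\label{equal}
The algebras $\T$ and $\B$ are equal.
\end{ppsn}
\textit{Proof.} We have $p\,j_{\eta_n}(x)=\pi(x_n)$, where $x_n=\int\eta_n(s)\alpha_s(x)\,ds\to x$. Hence
\begin{equation}\label{generator}
\pi(x)w(f)=\lim_n j_{\eta_n}(x)w(f)\in\B ,
\end{equation}
and so $\T\subset\B$. We prove the other inclusion in three steps. Below, $f$ and $g$ range over $C_c(G)$.

\textit{Step 1.} If $x=y^*y$, then $w(f)\pi(x)w(g)=(\pi(y)w(f^\sharp))^*\pi(y)w(g)\in\T$. Apply Lemma \ref{span} to $m=\pi(x)$ and compress by $p$. By linearity we obtain
\begin{equation}\label{stepone}
j_f(x)w(g)\in\T\qquad(x\in A).
\end{equation}

\textit{Step 2.} We show that $w(f)\T\subset\T$. By Lemma \ref{span}, the self-adjoint space $\mathcal M=[w(f)w(g)]$ equals $[\chi_fw(g)]$. Let $x=y^3$ with $y\geq0$. Clearly $\pi(y)\mathcal M\pi(y)\subset\T$. By (\ref{unit}),
\[
\pi(x)\chi_fw(g)=\lim_n\big(\pi(y)\chi_fS_n\pi(y)\big)\big(\pi(y)w(g)\big)\in\T .
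\]
Thus $\pi(A)\mathcal M\subset\T$, and by taking adjoints $\mathcal M\pi(A)\subset\T$. Together with Step 1, this shows that $w(f)$ multiplies both $\pi(x)w(g)$ and $w(g)\pi(x)$ into $\T$, for every $x\in A$. The claim follows.

\textit{Step 3.} Let $T\in\T$. Since $\chi_fS_n\in\mathcal M$, Step 2 gives $\chi_fT=\lim\chi_fS_nT\in\T$. Hence $C_0(\Om)\T\subset\T$. Similarly, (\ref{stepone}) gives $j_f(x)T=\lim j_f(x)S_nT\in\T$. These two facts and (\ref{stepone}) show that $d\,w(g)\in\T$ for every product $d$ of the form (\ref{products}). So $\B\subset\T$. \hfill$\Box$

\begin{thm}\label{main}
Let $P\ni e$ be a closed solid subsemigroup of $G$, and let $\alpha$ be any action of $P$ on a separable $C^*$-algebra $A$. Then $\T(A,P,\alpha)$ is isomorphic to $\cla\rtimes_{red}\clg$ and is Morita equivalent to $D\rtimes_{red}G$.
\end{thm}
\textit{Proof.} The Morita equivalence follows from Lemma \ref{corner} and Proposition \ref{equal}.

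Recall (see \cite[Section 2]{S1}) that a representation $\sigma$ of $D_X$ on $\clh$ induces a representation of $\cla\rtimes_{red}\clg$ on $L^2(\clg^{(X)},\clh)$. Here $\clg^{(X)}$ is the range fibre over $X$, and a compactly supported section $F$ acts as the integral operator with kernel
\[
(\gamma,\gamma')\mapsto\sigma\big(\beta_\gamma(F(\gamma^{-1}\gamma'))\big).
\]
The reduced crossed product acts faithfully on a Hilbert $\Gamma(\Omega,\cla)$-module. So a family of such $\sigma$ which separates $\Gamma(\Omega,\cla)$ induces a family which separates $\cla\rtimes_{red}\clg$.

For $a\in P$, let $\sigma_a(d_{P^{-1}a})=d(a)$. These representations separate $\Gamma(\Omega,\cla)$ by Lemma \ref{separate}. The map $b\mapsto(P^{-1}a,a^{-1}b)$ is a measure preserving bijection of $P$ onto $\clg^{(P^{-1}a)}$. Consider the section $F(X,s)=f(s)d_X$. Under this bijection, its kernel is
\[
(b,b')\mapsto(\beta_{a^{-1}b}d)(a)f(b^{-1}b')=d(b)f(b^{-1}b').
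\]
This is the kernel of $d\,w(f)$, whatever $a$ is. By a partition of unity, such sections span a dense subspace of $\cla\rtimes_{red}\clg$. Thus all the $\sigma_a$ induce the same representation, which must then be faithful. Its range is $\B=\T$. \hfill$\Box$

\medskip
Call $\alpha$ \emph{non-degenerate} if $[\alpha_a(A)A]=A$ for all $a\in P$. Unital actions and surjective actions are non-degenerate. So the next proposition contains both cases of the equality $\T=A\rtimes_{red}P$ proved in \cite{S1}.

\begin{ppsn}\label{nondeg}
If $PP^{-1}=G$ and $\alpha$ is non-degenerate, then $A\rtimes_{red}P=\T(A,P,\alpha)$.
\end{ppsn}
\textit{Proof.} Write $\mathfrak R=A\rtimes_{red}P$. Since $\pi(x)S_n^*\in\mathfrak R$, (\ref{unit}) shows that $\pi(A)\mathfrak R\subset\mathfrak R$. Let $f\in C_c(\Int P)$, $g\in C_c(\Int(P)^{-1})$ and $0\leq u\in A$. As in Step 1 above, $w(f)\pi(u)w(g)\in\mathfrak R$. Since $f$ is supported in $P$, we have $w(f)w(g)=w(f*g)$ and
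\[
\|\pi(x)w(f)\pi(u)w(g)-\pi(x)w(f*g)\|\leq\|w(g)\|\int|f(t)|\Delta(t)^{-1/2}\|x\alpha_t(u)-x\|\,dt .
\]
Let $u$ run through a sequential approximate unit. By dominated convergence, $\pi(x)w(f*g)\in\mathfrak R$. When $PP^{-1}=G$, such functions $f*g$ span a dense subspace of $C_c(G)$ in the inductive limit topology \cite[Lemma 4.4]{S1}. The proposition follows. \hfill$\Box$

\begin{rmrk}\rm
Non-degeneracy cannot be dropped. Let $P=\mathbb N$, $A=\mathbb C$ and $\alpha_1=0$. Then $A\rtimes_{red}P$ is one dimensional, while $\T$ consists of all compact operators on $\ell^2(\mathbb N)$.
\end{rmrk}

\section{$K$-group computations}

In this section $G=\R^n$, written additively, and $P$ is a closed convex cone with interior points. We write $D(A)$, $C(A)$ and $\T(A)$ to display the coefficient algebra.

A $P$-equivariant homomorphism $\theta:A\to A'$ gives a $G$-equivariant homomorphism $d\mapsto\theta\circ d$ from $D(A)$ to $D(A')$. Hence it gives a homomorphism $\theta_C:C(A)\to C(A')$. We have
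\begin{equation}\label{natural}
\theta_C(zpz')=\theta_C(z)\,p\,\theta_C(z')\qquad(z,z'\in C(A)).
\end{equation}
Indeed, it is enough to take $z=d\rho(f)$ and $z'=\rho(g)d'$. In that case approximate the scalar operator $\rho(f)p\rho(g)$ by sums $\sum_i\chi_{f_i}\rho(g_i)$, which do not depend on $A$.

For $z\in C(A)$, put $y=zpz^*$ and $z^\flat=y^{1/2}py^{1/2}$. Both belong to $C(A)$, and $\|pzp\|^2=\|z^\flat\|$. By (\ref{natural}),
\begin{equation}\label{norm}
\|p\,\theta_C(z)\,p\|^2=\|\theta_C(z^\flat)\| .
\end{equation}
So $pzp\mapsto p\,\theta_C(z)\,p$ is well defined and extends to a homomorphism $\theta_\T:\T(A)\to\T(A')$. By (\ref{generator}), it sends $\pi(x)w(f)$ to $\pi(\theta(x))w(f)$. In particular it maps $A\rtimes_{red}P$ into $A'\rtimes_{red}P$.

Since $P$ is abelian, each $\alpha_a$ is itself equivariant. Fix $c\in\Int(P)$ and let
\[
A_\infty=\varinjlim\,(A\xrightarrow{\alpha_c}A\xrightarrow{\alpha_c}\cdots),
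\]
with canonical maps $\iota_m:A\to A_\infty$, $m\geq0$. The formula $\alpha_a\iota_m=\iota_m\alpha_a$ defines an action of $P$ on $A_\infty$ in which $\alpha_c$ is invertible. For $a\in P$ we have $mc-a\in P$ when $m$ is large. So every $\alpha_a$ is invertible on $A_\infty$, and the action extends to a strongly continuous action of $\R^n$.

\begin{lmma}\label{limit}
The maps $(\iota_m)_\T$ identify $\T(A_\infty)$ with the inductive limit of $\T(A)$ under $(\alpha_c)_\T$. They also identify $A_\infty\rtimes_{red}P$ with the inductive limit of $A\rtimes_{red}P$.
\end{lmma}
\textit{Proof.} We first claim that
\begin{equation}\label{normlimit}
\lim_m\|\alpha_{mc}\circ d\|=\|\iota_0\circ d\|\qquad(d\in D(A)).
\end{equation}
The inequality $\geq$ is clear. For the converse, we may assume that $d$ is a finite sum of products (\ref{products}). Choose $b\in\mathbb Nc$ such that $b\pm\supp f\subset P$ for each $f$ occurring in $d$. If $h+b\notin P$, then $h+\supp f$ misses $P$, and so $d(h)=0$. If $h+b\in P$, then
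\[
\alpha_{2b}\big(j_f(x)(h)\big)=\alpha_{h+b}\Big(\int f(s)1_P(h+s)\alpha_{b+s}(x)\,ds\Big).
\]
The last integral lies in a compact set independent of $h$, namely $\|f\|_1$ times the closed absolutely convex hull of $\{\alpha_{b+s}(x):s\in\supp f\}$. Taking sums and products, we get
\[
\alpha_{2b}(d(h))=\alpha_{h+b}(F(h))\qquad(h+b\in P)
\]
for a function $F$ with relatively compact range in $A$. Thus $\|\alpha_{mc+2b}(d(h))\|\leq\|\alpha_{mc}(F(h))\|$. Also $\|\iota_0(d(h))\|=\|\iota_0(F(h))\|$, because the action on $A_\infty$ is isometric. Finally, $\|\alpha_{mc}(y)\|\to\|\iota_0(y)\|$ uniformly for $y$ in a compact set. This proves (\ref{normlimit}).

The images of $D(A)$ under the maps $\iota_m$ have dense union in $D(A_\infty)$. So $D(A_\infty)$ is the equivariant inductive limit of $D(A)$. Crossed products by $\R^n$ commute with inductive limits. Therefore $\|(\alpha_{mc})_C(z)\|\to\|(\iota_0)_C(z)\|$ for $z\in C(A)$. By (\ref{norm}),
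\[
\|(\alpha_{mc})_\T(T)\|\to\|(\iota_0)_\T(T)\|\qquad(T\in\T(A)).
\]
Hence the maps from the two inductive limits are isometric. Inspection of the generators shows that they are onto. \hfill$\Box$

\begin{thm}\label{independence}
Let $P\subset\R^n$ be a closed convex cone with interior points, and let $\alpha$ be any action of $P$ on a separable $C^*$-algebra $A$. Then
\[
K_i(A\rtimes_{red}P)\cong K_i(\T(A,P,\alpha))\cong K_{i+n}(C_0(\Om)\otimes A)\cong K_i(A\otimes\clw(P)).
\]
If $K_*(\clw(P))=0$, then all these groups vanish.
\end{thm}
\textit{Proof.} The maps $(\alpha_{tc})_\T$, $0\leq t\leq1$, form a homotopy from the identity to $(\alpha_c)_\T$; continuity in $t$ is clear on generators. This homotopy preserves $A\rtimes_{red}P$. By Lemma \ref{limit} and continuity of $K$-theory, replacing $A$ by $A_\infty$ changes neither of the first two groups. The same reasoning applies to $C_0(\Om)\otimes A$.

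So, for the first two isomorphisms, we may assume that $\alpha$ extends to an action of $\R^n$. Then $A\rtimes_{red}P=\T$ by Proposition \ref{nondeg}. Embed $C_0(\Om,A)$ isometrically into the bounded functions on $\R^n$ by sending $F$ to $h\mapsto\alpha_h(F(h-P))$. The function
\[
F_{x,f}(X)=\int f(s)1_X(-s)\alpha_s(x)\,ds
\]
is sent to $j_f(x)$. Thus $D$ corresponds to a closed $C_0(\Om)$-submodule of $C_0(\Om,A)$ containing all the $F_{x,f}$. For fixed $X$, the values $F_{x,f}(X)$ are dense in $A$, as one sees by concentrating $f$ near a point of $-\Int(X)$. A partition of unity now gives $D\cong C_0(\Om,A)$. By Theorem \ref{main} and the Connes-Thom isomorphism,
\[
K_i(\T)\cong K_i(D\rtimes\R^n)\cong K_{i+n}(C_0(\Om)\otimes A).
\]

The third isomorphism is the special case of the trivial action, for which $\T=A\otimes\clw(P)$. Finally, if $K_*(\clw(P))=0$, then $K_*(C_0(\Om))=0$. The K\"unneth theorem \cite[Theorem 23.1.3]{Bla} then gives $K_*(C_0(\Om)\otimes A)=0$. \hfill$\Box$

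\section{Cones with trivial $K$-theory}

Let $P\subset\R\times\R^d$ be a proper cone. After a linear change of coordinates, $(1,0)\in\Int(P)$. Then
\begin{equation}\label{cone}
P=\{(t,u):t\geq N(u)\},\qquad N(u)=\max_{\xi\in Q}\langle\xi,u\rangle,
\end{equation}
where $Q\subset\R^d$ is a convex body, i.e.\ a compact convex set with interior points. Conversely, every convex body gives a proper cone in this way. The set $\{1\}\times(-Q)$ is a base of the dual cone $P^*$.

For $a\in\R^d$, put
\[
h_a(u):=N(a+u)-N(a).
\]
Let $H$ be the closure of $\{h_a:a\in\R^d\}$ under locally uniform convergence. Every $h\in H$ is convex and satisfies $h(0)=0$ and $h(u)-h(u')\leq N(u-u')$. So $H$ is compact and metrisable, and its topology is that of pointwise convergence.

Translating $Q$ only adds a fixed linear function to the members of $H$. When $0\in\Int(Q)$, the function $N$ is a possibly asymmetric norm and $H$ is its horofunction compactification. We write $\rK^*$ for the reduced $K$-theory of compact spaces, with degrees read modulo $2$.

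\begin{ppsn}\label{suspension}
The one-point compactification of $\Om$ is the unreduced suspension of $H$. Consequently $K_i(\clw(P))\cong\rK^{i+d}(H)$.
\end{ppsn}
\textit{Proof.} For $r\in[-\infty,\infty]$ and $h\in H$, let
\[
X(r,h)=\{(t,u):t\leq r-h(-u)\}.
\]
This depends continuously on $(r,h)$ in the Fell topology. It is empty for $r=-\infty$ and is the whole space for $r=\infty$. For finite $r$ it is neither, and it determines $(r,h)$. Moreover $(t,a)-P=X(t-N(a),h_a)$. So the range of $X$ is $\Om\cup\{\emptyset\}$, which proves the first assertion. By Theorem \ref{independence}, $K_i(\clw(P))\cong K^{i+d+1}(\Om)\cong\rK^{i+d}(H)$. \hfill$\Box$

\medskip
By a \emph{face} we mean a non-empty convex extreme subset, not necessarily exposed. The faces of $P^*$ form a closed set in the Fell topology if and only if those of $Q$ do.

We use the following theorem of Walsh \cite[Theorem 1.2 and Lemma 3.4]{Walsh}, which holds for asymmetric norms too. \emph{Suppose that $0\in\Int(Q)$ and that the set of faces of $Q$ is closed. Then every $h\in H$ is the limit of a sequence $h_{a_l}$ for which the numbers
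\begin{equation}\label{geodesic}
\epsilon_l:=\sum_{i=1}^lN(a_i-a_{i-1})-N(a_l-a_0)
\end{equation}
are bounded.} In the usual terminology, every horofunction is a Busemann point.

\begin{thm}\label{vanishing}
Let $P$ be a proper cone such that the set of faces of $P^*$ is closed. Then for every action $\alpha$ of $P$ on a separable $C^*$-algebra $A$,
\[
K_*(\T(A,P,\alpha))=K_*(A\rtimes_{red}P)=0 .
\]
In particular, this holds for every proper cone of dimension at most $3$.
\end{thm}
\textit{Proof.} By Theorem \ref{independence} and Proposition \ref{suspension}, it suffices to prove that $\rK^*(H)=0$. We may assume that $0\in\Int(Q)$. For $h\in H$ and $a,u\in\R^d$, put
\[
\delta(h,a,u):=N(a+u)+h(-a)-h(u).
\]
This function is non-negative, jointly continuous and convex in $a$. Moreover
\begin{equation}\label{defect}
h_a(u)-h(u)=\delta(h,a,u)-\delta(h,a,0).
\end{equation}

Fix $h\in H$ and take $(a_l)$ as in Walsh's theorem. By adding an initial term, we may assume that $a_0=0$. By the triangle inequality, $(\epsilon_l)$ is increasing, so it has a finite limit $\epsilon_\infty$. For $j<l$,
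\[
N(a_j)+N(a_l-a_j)-N(a_l)\leq\epsilon_l-\epsilon_j .
\]
Letting $l\to\infty$ gives $\delta(h,a_j,0)\leq\epsilon_\infty-\epsilon_j$. By (\ref{defect}), $\delta(h,a_j,\cdot)\to0$ locally uniformly.

Now fix an integer $m\geq1$. We have shown that each $h\in H$ admits an $a\in\R^d$ with
\[
\max_{|u|\leq m}\delta(h,a,u)<1/m .
\]
This condition is open in $h$ and convex in $a$. So a partition of unity gives a continuous map $s_m:H\to\R^d$ such that it holds with $a=s_m(h)$ for every $h$.

Let $\psi_m(h)=h_{s_m(h)}$. Each $\psi_m:H\to H$ factors through $\R^d$, and hence induces zero on $\rK^*(H)$. On the other hand, $\psi_m\to id_H$ uniformly, by (\ref{defect}). If $v$ is a projection or a unitary in a matrix algebra over $C(H)$, then $v\circ\psi_m\to v$ in norm. Thus each $K$-theory class is fixed by $\psi_m^*$ for large $m$. Hence $\rK^*(H)=0$.

For the last assertion, let $d\leq2$. The extreme points of $Q$ form a closed set. In any sequence of distinct edges of $Q$ the lengths tend to zero, so such a sequence accumulates only at extreme points. Hence the set of faces is closed. \hfill$\Box$

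\begin{rmrk}\rm
The theorem applies to the class of cones studied in \cite{AJ}, for which the faces of $P^*$ of each given dimension form a compact set. This class contains the polyhedral and the symmetric cones. It also contains the cones whose boundary is $C^1$ away from the origin, since for these $Q$ is strictly convex.
\end{rmrk}

\section{Cones with prescribed $K$-theory}

Let $k,m\geq1$, let $\kappa:S^{k-1}\to\R^m$ be a smooth map, and let $L$ be its image. We construct a proper cone $P_\kappa\subset\R^{k+3}$ whose Wiener-Hopf algebra has the reduced $K$-theory of $L$. The body $Q$ will be strictly convex except for one edge. The way it bends away from this edge in the direction $\omega\in S^{k-1}$ will record $\kappa(\omega)$.

\subsection{The convex body}

Write $v=(y,z)\in\R^k\times\R$, and let $\tau(v)=|v|-z\geq0$. Let $F(y)=|y|^2\kappa(y/|y|)$, with $F(0)=0$. For $x\in[-1,1]$, define
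\[
\sigma(x,v):=(1-x^2)\Big(\tau(v)+\sum_{j=1}^mx^j\,\frac{F_j(y)}{2|v|}\Big),\qquad\sigma(x,0):=0 .
\]
For $\lambda\in\R^m$, let $q_\lambda(x)=(1-x^2)(1+\sum_{j=1}^m\lambda_jx^j)$. Since $|y|^2=\tau(v)(|v|+z)$, we have, for $v\neq0$,
\begin{equation}\label{factor}
\sigma(x,v)=\tau(v)\,q_{\lambda(v)}(x),\qquad\lambda(v):=\frac{|v|+z}{2|v|}\,\kappa(y/|y|).
\end{equation}
When $y=0$, we read $y/|y|$ as a fixed point of $S^{k-1}$.

The function $\sigma(x,\cdot)$ is positively homogeneous, and it is $C^1$ on $\{v\neq0\}$. Its gradient $\nabla_v\sigma$ is jointly continuous there, is homogeneous of degree $0$, and vanishes at $v=(0,1)$. Let $\Lambda\subset\R^m$ be the closed ball about $0$ of radius $\max|\kappa|$.

\begin{lmma}\label{convex}
After multiplying $\kappa$ by a sufficiently small positive constant, the following hold.
\begin{enumerate}
\item[(1)] For $\lambda\in\Lambda$, the polynomial $q_\lambda$ is strictly concave and non-negative on $[-1,1]$.
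\item[(2)] For $x\in[-1,1]$, the function $\sigma(x,\cdot)$ is convex.
\end{enumerate}
\end{lmma}
\textit{Proof.} Part (1) follows from $q_0''=-2$ and $q_\lambda(\pm1)=0$.

The function $F$ is homogeneous of degree $2$, so its second derivatives are bounded on $\{y\neq0\}$. On this set, the Hessian of $F_j(y)/(2|v|)$ therefore has norm at most $C_0/|v|$ for some constant $C_0$. By Euler's relation this Hessian annihilates $v$. The Hessian of $\tau$ is $1/|v|$ times the orthogonal projection onto $v^\perp$. Rescale $\kappa$ so that $mC_0\leq1$. Then the Hessian of $\sigma(x,\cdot)$ is positive semidefinite on $\{y\neq0\}$.

Consider a line which misses $0$ and is not contained in $\{y=0\}$. Along it, $\sigma(x,\cdot)$ is $C^1$ and has non-negative second derivative except at one point at most. So it is convex on that line. Such lines are dense among all lines, and (2) follows by continuity. \hfill$\Box$

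\medskip
We assume from now on that $\kappa$ has been rescaled in this way. This does not change $L$ up to homeomorphism. Let $d=k+2$ and
\[
Q:=\{(x,\eta)\in[-1,1]\times\R^{k+1}:\langle\eta,v\rangle\leq\sigma(x,v)\text{ for all }v\}.
\]
The set $Q$ is compact. It is convex because $\sigma$ is concave in $x$, by (\ref{factor}). Its slice over $x$ has support function $\sigma(x,\cdot)$. So the support function of $Q$ is
\[
N(b,v)=\max_{|x|\leq1}\big(bx+\sigma(x,v)\big).
\]
Taking $x=\pm1$ and $x=0$ gives $N(b,v)\geq\max(|b|,\tau(v))$. Hence $N(a)+N(-a)>0$ for $a\neq0$, and $Q$ has interior points. Let $P_\kappa$ be the proper cone given by (\ref{cone}).

For a unit vector $\theta$, let $Q_\theta$ be the set where $\langle\theta,\cdot\rangle$ attains its maximum on $Q$. It is the subdifferential of $N$ at $\theta$. Put
\[
\theta_*:=(0,(0,1)),\qquad I:=[-1,1]\times\{0\}=Q\cap(\R\times\{0\}).
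\]

\begin{lmma}\label{faces}
We have $Q_{\theta_*}=I$. For every other unit vector $\theta$, the set $Q_\theta$ is a single point.
\end{lmma}
\textit{Proof.} Let $\theta=(b,v)$. A point $(x,\eta)$ lies in $Q_\theta$ if and only if $x$ maximises $bx+\sigma(x,v)$ and $\eta$ is a subgradient of $\sigma(x,\cdot)$ at $v$.

If $\tau(v)>0$, then $x$ is unique by strict concavity, and $\eta=\nabla_v\sigma(x,v)$. If $\tau(v)=0$ and $b\neq0$, then $x$ is the sign of $b$, and $\eta=0$ because $\sigma(\pm1,\cdot)=0$. The remaining case is $\theta=\theta_*$. There every $x$ is a maximiser and $\eta=0$. \hfill$\Box$

\subsection{The horofunctions}

For $\xi\in Q$, let $\ell_\xi=\langle\xi,\cdot\rangle$. For $b,c\in\R$, $s\geq0$ and $\lambda\in\Lambda$, let
\[
M(b,s,\lambda)=\max_{|x|\leq1}\big(bx+sq_\lambda(x)\big),\qquad
g_{b,s,\lambda}(c)=M(b+c,s,\lambda)-M(b,s,\lambda).
\]
We regard $g_{b,s,\lambda}$ as a function of $(c,v)\in\R^d$ which does not depend on $v$. It varies continuously with $(b,s,\lambda)$. Let $J=\{\ell_\xi:\xi\in I\}$. This is the arc of functions $c\mapsto xc$, $|x|\leq1$.

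\begin{lmma}\label{limits}
Let $a_l=(b_l,v_l)\in\R^d$ satisfy $|a_l|\to\infty$ and $a_l/|a_l|\to\theta$.
\begin{enumerate}
\item[(1)] If $Q_\theta=\{\xi\}$, then $h_{a_l}\to\ell_\xi$.
\item[(2)] If $\theta=\theta_*$, then $h_{a_l}-g_{b_l,\tau(v_l),\lambda(v_l)}\to0$ pointwise, and $\operatorname{dist}(\lambda(v_l),L)\to0$.
\end{enumerate}
\end{lmma}
\textit{Proof.} Fix $u\in\R^d$. Let $\xi_l$ and $\xi_l'$ be subgradients of $N$ at $a_l$ and at $a_l+u$. Then $\langle\xi_l,u\rangle\leq h_{a_l}(u)\leq\langle\xi_l',u\rangle$. All limit points of $(\xi_l)$ and $(\xi'_l)$ lie in $Q_\theta$. This gives (1).

In case (2), $|v_l|\to\infty$ and $v_l/|v_l|\to(0,1)$. Fix $v$. The gradient $\nabla_v\sigma$ tends to $0$ on the segment from $v_l$ to $v_l+v$, uniformly in $x$. Therefore
\[
\max_{|x|\leq1}|\sigma(x,v_l+v)-\sigma(x,v_l)|\to0 .
\]
Both assertions now follow from (\ref{factor}) and the formula for $N$. \hfill$\Box$

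\medskip
Let $Y\subset H$ be the closed set of those functions $h(c,v)$ which do not depend on $v$.

\begin{lmma}\label{outside}
The space $H/Y$ is homeomorphic to $Q/I$. Consequently $\rK^*(H)\cong\rK^*(Y)$.
\end{lmma}
\textit{Proof.} We have $h_a(tu)/t\to N(u)$ as $t\to\infty$. So $h_a$ is not linear and does not lie in $Y$. The Legendre transform of $h_a$ equals $N(a)-\langle a,\cdot\rangle$ on $Q$, so $h_a$ determines $a$. Every point of $\partial Q$ lies in some $Q_\theta$. By Lemmas \ref{faces} and \ref{limits}, we therefore have a disjoint union
\[
H=\{h_a:a\in\R^d\}\ \sqcup\ \{\ell_\xi:\xi\in\partial Q\setminus I\}\ \sqcup\ Y .
\]

We use a moment map, as is done for polyhedral norms in \cite{JS}. Let
\[
E(a)=\log\int_Qe^{\langle a,\xi\rangle}\,d\xi,\qquad\mu=\nabla E .
\]
Then $\mu(a)$ is the barycentre of the probability measure on $Q$ with density proportional to $e^{\langle a,\xi\rangle}$. So $\mu(a)\in\Int(Q)$. The function $E$ is strictly convex. For $\xi\in\Int(Q)$, the function $E(a)-\langle a,\xi\rangle$ tends to $\infty$ with $|a|$, and so it has exactly one critical point. Thus $\mu:\R^d\to\Int(Q)$ is a continuous bijection.

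Suppose $|a_l|\to\infty$ and $a_l/|a_l|\to\theta$, and let $\epsilon>0$. The set $\{\xi\in Q:\langle\theta,\xi\rangle>N(\theta)-\epsilon/2\}$ has positive volume. For large $l$, the density on this set exceeds the density on $\{\langle\theta,\xi\rangle\leq N(\theta)-\epsilon\}$ by a factor of at least $e^{\epsilon|a_l|/4}$. It follows that $\langle\theta,\mu(a_l)\rangle\to N(\theta)$, and hence
\begin{equation}\label{moment}
\operatorname{dist}(\mu(a_l),Q_\theta)\to0 .
\end{equation}

Define $\Theta:H\to Q/I$ by sending $h_a$ to $\mu(a)$, $\ell_\xi$ to $\xi$, and $Y$ to the point $I$. Suppose $h_{a_l}\to h$. Every subsequence of $(a_l)$ has a further subsequence which converges or goes to infinity with a limiting direction. By Lemma \ref{limits} and (\ref{moment}), $\Theta(h_{a_l})\to\Theta(h)$. Since the $h_a$ are dense and both spaces are metrisable, $\Theta$ is continuous. It induces a continuous bijection $H/Y\to Q/I$, which is a homeomorphism by compactness.

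As $Q$ and $I$ are contractible, $\rK^*(Q/I)=0$. The exact sequence of the pair $(H,Y)$ finishes the proof. \hfill$\Box$

\begin{lmma}\label{inside}
Let $O=\{(s,s\lambda):s\geq0,\ \lambda\in L\}$. Then $J\subset Y$, and $Y/J$ is the one-point compactification of $\R\times O$. Consequently $\rK^*(Y)\cong\rK^*(L)$.
\end{lmma}
\textit{Proof.} We first examine $g_{b_l,s_l,\lambda_l}$ when $r_l=|(b_l,s_l)|\to\infty$. Pass to a subsequence along which $(b_l,s_l)/r_l\to(b,s)$ and $\lambda_l\to\lambda\in\Lambda$. The function $bx+sq_\lambda(x)$ has a unique maximiser $x_0\in[-1,1]$. Fix $c$, and let $x_l$ and $x_l'$ be points at which $M(b_l,s_l,\lambda_l)$ and $M(b_l+c,s_l,\lambda_l)$ are attained. Both sequences converge to $x_0$, and $x_lc\leq g_{b_l,s_l,\lambda_l}(c)\leq x_l'c$. Thus
\begin{equation}\label{infinity}
g_{b_l,s_l,\lambda_l}(c)\to x_0c .
\end{equation}
Every $x_0\in[-1,1]$ arises in this way: fix $\lambda_l=\lambda\in L$ and take $(b_l,s_l)=(-l\,q_\lambda'(x_0),l)$.

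We claim that
\[
Y=J\cup\{g_{b,s,\lambda}:b\in\R,\ s\geq0,\ \lambda\in L\}.
\]
The inclusion $\subset$ follows from Lemma \ref{limits} and (\ref{infinity}). For the converse, let $\lambda=\kappa(\omega)$ and put $v_l=(\sqrt{2ls+s^2}\,\omega,\,l)$. Then $\tau(v_l)=s$, and $\lambda(v_l)\to\lambda$ if $s>0$. If $s=0$, the value of $\lambda$ plays no role. By Lemma \ref{limits}, $h_{(b,v_l)}\to g_{b,s,\lambda}$, so $g_{b,s,\lambda}\in Y$. As $Y$ is closed, it contains $J$ too. This proves the claim.

By Legendre duality, $g_{b,s,\lambda}$ determines the concave function
\[
[-1,1]\ni x\mapsto bx+sq_\lambda(x)-M(b,s,\lambda).
\]
The values at $\pm1$ determine $b$ and $M(b,s,\lambda)$. The polynomial $sq_\lambda$ then determines $(s,s\lambda)$. Conversely, $g_{b,s,\lambda}$ depends only on $(b,s,s\lambda)$. It is not in $J$, since $g_{b,s,\lambda}(c)/|c|\to1$ as $c\to\pm\infty$. So $(b,s,s\lambda)\mapsto g_{b,s,\lambda}$ is a continuous bijection of $\R\times O$ onto $Y\setminus J$. By (\ref{infinity}), it extends to a continuous bijection, and hence a homeomorphism, from the one-point compactification onto $Y/J$.

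The arc $J$ is contractible, and the one-point compactification of $O$ is the unreduced suspension of $L$. Therefore
\[
\rK^i(Y)\cong K^i(\R\times O)\cong K^{i+1}(O)\cong\rK^i(L).
\]
This proves the lemma. \hfill$\Box$

\medskip
Proposition \ref{suspension} and the last two lemmas give
\begin{equation}\label{formula}
K_i(\clw(P_\kappa))\cong\rK^{i+k}(L).
\end{equation}
It remains to choose $\kappa$.

\begin{thm}\label{realisation}
We have the following.
\begin{enumerate}
\item[(1)] For every $n\geq4$, there is a proper cone $P\subset\R^n$ with $K_0(\clw(P))=0$ and $K_1(\clw(P))\cong\mathbb Z$.
\item[(2)] Let $n\geq11$, and let $\Gamma_0,\Gamma_1$ be countable abelian groups. There is a proper cone $P\subset\R^n$ with $K_i(\clw(P))\cong\Gamma_i$ for $i=0,1$.
\end{enumerate}
\end{thm}
\textit{Proof.} Put $k=n-3$. For (1), take $\kappa(\omega)=\epsilon\omega$ with $\epsilon>0$ small. Then $L\cong S^{k-1}$, and (\ref{formula}) gives the result.

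For (2), choose a compact metrisable space $Z$ of dimension at most $3$ with $\rK^{i+k+1}(Z)\cong\Gamma_i$. Its existence is standard (see \cite[Corollary 23.10.3]{Bla}), and we recall the construction. Write each $\Gamma_i$ as the cokernel of an injection of countable free abelian groups. Realise this injection by a $*$-homomorphism between direct sums of copies of $C_0(\R)$ or of $C_0(\R^2)$, according to the parity required. Let $Z$ be the one-point compactification of the spectrum of the direct sum of the two mapping cones.

By the Menger-N\"obeling theorem, we may assume that $Z$ lies in the closed unit ball $B$ of $\R^7$. Let $\varphi\geq0$ be a smooth function on $\R^7$ whose zero set is $Z$. Since $k\geq8$, the projection $u$ onto the first seven coordinates maps $S^{k-1}$ onto $B$. For small $\epsilon>0$, define
\[
\kappa(\omega)=\epsilon\,\varphi(u(\omega))\,\big(1,u(\omega)\big)\in\R^8 .
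\]
The map $u\mapsto\varphi(u)(1,u)$ sends $Z$ to $0$, and it is injective and non-zero off $Z$. So $L\cong B/Z$ and $\rK^j(L)\cong\rK^{j+1}(Z)$. Now (\ref{formula}) gives $K_i(\clw(P_\kappa))\cong\Gamma_i$. \hfill$\Box$

\begin{crlre}
Every separable $C^*$-algebra satisfying the universal coefficient theorem is $KK$-equivalent to the Wiener-Hopf algebra of a proper cone in $\R^{11}$.
\end{crlre}
\textit{Proof.} The algebra $\clw(P)$ is Morita equivalent to $C_0(\Om)\rtimes\R^{11}$, so it satisfies the universal coefficient theorem. Two such algebras with isomorphic $K$-groups are $KK$-equivalent \cite[Section 23.10]{Bla}. \hfill$\Box$

\begin{rmrk}\rm
For $n=4$, the cone of Theorem \ref{realisation}(1) consists of the points $(t,b,y,z)$ such that
\[
t\geq bx+(1-x^2)\Big(\sqrt{y^2+z^2}-z+\frac{\epsilon\,x\,y|y|}{2\sqrt{y^2+z^2}}\Big)\qquad\text{for all }x\in[-1,1].
\]
By Theorem \ref{vanishing}, no proper cone of smaller dimension has non-trivial $K$-theory. This cone does not satisfy condition \textbf{(H)} of \cite{S1}, since that condition forces the $K$-groups to vanish. After translating $Q$, we also obtain an asymmetric norm on $\R^3$ whose horofunction compactification has $\rK^0(H)\cong\mathbb Z$ and so is not contractible. For polyhedral norms, by contrast, the compactification is a ball \cite{JS}.
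\end{rmrk}

\end{document}
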